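\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Prob}{{\mathbb P}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse problems for random walks by Gaussian elimination]{Inverse problems for random walks on graphs by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bl{\aa}sten, Isozaki, Lassas and Lu: under the Two-Points Condition, the distributions of the first passing times between the observed vertices determine a finite graph and the transition matrix of a random walk on it. The data yield a Hankel matrix that is a sum of nonnegative rank-one matrices, one for each vertex. A rank test finds a pivot at which one step of Gaussian elimination removes exactly one summand. The proof is constructive, uses neither spectral theory nor the wave equation, and does not require the walk to be reversible. The same elimination solves the inverse interior spectral problem.
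\end{abstract}

\maketitle

\section{Introduction}

In this paper, we consider a random walk on an unknown finite graph $(X,E)$ that can be seen only when it visits a known set $B\subset X$. Bl{\aa}sten, Isozaki, Lassas and Lu \cite[Theorem 1.5]{BILL2} proved that the first passing times on $B$ determine both the graph and the walk, provided that the graph satisfies their Two-Points Condition. Our aim is to prove this theorem (Theorem \ref{thm-walk} below) by elementary linear algebra.

The original proof, which is the only one we know of, is a chain of reductions. The vertex weights on $B$ are found from the stationary distribution of an auxiliary lazy walk. Duhamel's principle gives the source-to-solution map of a heat equation. The Z-transform and a unique continuation theorem turn this map into spectral data, and new vertices are attached to $B$ to produce a boundary spectral problem. That problem, which contains the main difficulty, is solved in the separate paper \cite{BILL1}, by singling out those solutions of a discrete wave equation whose initial value is supported at one vertex. None of these steps is needed here.

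Direct reconstructions are known when the graph is given in advance. Burgarth \cite{Bu} recovers a possibly non-reversible chain, one vertex at a time, from observations on a zero forcing set. Gao, Li and Yang \cite{GLY} compute vertex weights from first passing times by the boundary control method, when the graph and the edge weights are known. For an unknown graph, one must in addition recognize from the data when a single vertex has been isolated. We do this by the rank test \eqref{test}.

Several ingredients come from earlier work. The factorization of a Hankel matrix through the state space is standard in realization theory \cite{HK}. Lemma \ref{lem-indep} is a matrix form of two ideas of \cite{BILL1}: the first signal from an extreme point cannot be cancelled, and waves issued from one vertex have maximal arrival times. The rank count behind \eqref{test} is the one by which Gillis and Rajk\'o \cite[Theorem 6]{GR}, following work in chemometrics, identify one column of a nonnegative matrix factorization. Row sums are used for normalization as in \cite{Bu}. What we add is the observation that the Two-Points Condition supplies a recognizable pivot at every stage of an elimination, so that all the vertices can be removed in turn. No result of these papers is assumed.

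\subsection{Inverse problems for random walks} \hfill

\medskip
All graphs are finite, simple and undirected, the set $B$ is nonempty, and $\N=\{0,1,\dots\}$. We write $x\sim y$ for adjacency and $d$ for the graph distance.

\begin{definition}[\cite{BILL1,BILL2}]
A vertex $z\in S\subset X$ is an \emph{extreme point} of $S$ if some $b\in B$ satisfies $d(b,z)<d(b,y)$ for all $y\in S\setminus\{z\}$. The \emph{Two-Points Condition} holds with respect to $B$ if every $S\subset X$ with $|S|\geq 2$ has at least two extreme points.
\end{definition}

The element of a singleton is extreme, so under this condition every nonempty set has an extreme point.

We call a matrix $A=(A(x,y))_{x,y\in X}$ \emph{adapted} to the graph if its entries are nonnegative and, for $x\neq y$, we have $A(x,y)>0$ exactly when $x\sim y$. A \emph{random walk} on $(X,E)$ is a homogeneous Markov chain $(H_t)_{t\in\N}$ whose transition matrix $P$ is adapted. The walks treated in \cite{BILL2} are the reversible ones, namely those with
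\begin{equation}\label{reversible}
P(x,y)=\frac{c_{xy}}{m(x)},\qquad c_{xy}=c_{yx}\geq 0,\qquad m(x)=\sum_{y\in X}c_{xy}.
\end{equation}
The distributions of the first passing times are
$$
r(t,a,b)=\Prob\big(H_1\neq b,\dots,H_{t-1}\neq b,\ H_t=b \,\big|\, H_0=a\big),\qquad t\geq 1.
$$

\smallskip
\noindent{\bf Inverse problem:} Find $(X,E)$ and $P$ from $B$ and the numbers $r(t,a,b)$, where $a,b\in B$ and $t\geq 1$.

\smallskip
As in \cite{BILL2}, the graph is sought in the class satisfying the Two-Points Condition, up to renaming the vertices outside $B$. The number of vertices is not given.

\begin{theorem}\label{thm-walk}
Consider a random walk on a connected graph $(X,E)$ that satisfies the Two-Points Condition with respect to $B$. The numbers $r(t,a,b)$, $a,b\in B$, $t\geq1$, determine $(X,E)$ and $P$. If $P$ has the form \eqref{reversible}, they also determine all $c_{xy}$ up to one common positive factor.
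\end{theorem}

The proof also gives \cite[Theorem 1.6]{BILL2}, again without reversibility.

\begin{theorem}\label{thm-single}
In the setting of Theorem \ref{thm-walk}, start the walk at an unknown vertex and record the times and places of its visits to $B$. With probability one, this record determines $(X,E)$ and $P$.
\end{theorem}

\subsection{Inverse problems for spectral data and heat equations} \hfill

\medskip
The remaining inverse problems of \cite{BILL2} play no part in our proof of Theorem \ref{thm-walk}, but they can be treated briefly as well. Given weights $\mu_x>0$ on the vertices, weights $g_{xy}=g_{yx}>0$ on the edges and a potential $q:X\to\R$, put
$$
(Lw)(x)=\frac1{\mu_x}\sum_{y\sim x}g_{xy}\big(w(x)-w(y)\big)+q(x)w(x).
$$
Let $\phi_1,\dots,\phi_{|X|}$ be real eigenfunctions of $L$, orthonormal in $L^2(X,\mu)$, with eigenvalues $\lambda_k$. The pairs $(\lambda_k,\phi_k|_B)$, for any such choice, are called \emph{interior spectral data}.

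\begin{theorem}[{\cite[Theorem 1.3]{BILL2}}]\label{thm-spectral}
If $(X,E)$ is connected and satisfies the Two-Points Condition with respect to $B$, then the interior spectral data determine $(X,E)$. They also determine $\mu,g,q$ if it is known that $\mu$ is the degree, or that $\mu$ is constant, or that $q=0$.
\end{theorem}

Next consider the three equations
\begin{equation}\label{evolution}
\partial_tw+Lw=f,\qquad \mathrm{i}\,\partial_tw+Lw=f,\qquad w(t+1)-w(t)+Lw(t)=f(t),
\end{equation}
with $w(0)=0$ and with $f(t)$ supported in $B$. Each has a source-to-solution map $f\mapsto w|_B$.

\begin{theorem}[{\cite[Theorem 1.8]{BILL2}}]\label{thm-equiv}
Suppose that $\mu|_B$ is known and that no nonzero eigenfunction of $L$ vanishes on all of $B$. Then each of the three source-to-solution maps determines, and is determined by, the interior spectral data.
\end{theorem}

The elimination is carried out in Section \ref{sec-elim}. Theorems \ref{thm-walk} and \ref{thm-single} are deduced from it in Section \ref{sec-walk}. Section \ref{sec-spectral} contains the proofs of Theorems \ref{thm-spectral} and \ref{thm-equiv}.

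\section{Reduction to Gaussian elimination}\label{sec-elim}

Throughout this section, $(X,E)$ is connected and satisfies the Two-Points Condition with respect to $B$, and $A$ is an adapted matrix. To each vertex $x$ we attach two nonnegative functions on $I=B\times\N$,
$$
u_x(b,t)=A^t(b,x),\qquad v_x(b,t)=A^t(x,b).
$$

\subsection{Linear independence} \hfill

\medskip
The entry $A^t(b,x)$ is the sum of the products $A(x_0,x_1)\cdots A(x_{t-1},x_t)$ over all sequences with $x_0=b$ and $x_t=x$. Hence it is zero for $t<d(b,x)$ and positive for $t=d(b,x)$. Reversing the sequences shows that $u_x$ and $v_x$ have the same zero set, which we denote by $Z_x$. For $S\subset X$ and $j\in I$, put
$$
S_j=\{x\in S: u_x(j)>0\}=\{x\in S:v_x(j)>0\}.
$$
If $z$ is the unique nearest point of $S$ to $b\in B$, then $S_j=\{z\}$ for $j=(b,d(b,z))$. Thus
\begin{equation}\label{isolate}
\text{for every extreme point $z$ of $S$, there is $j\in I$ with } S_j=\{z\}.
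\end{equation}

\begin{lemma}\label{lem-indep}
{\rm (1)} Each of the families $(u_x)_{x\in X}$ and $(v_x)_{x\in X}$ is linearly independent.

{\rm (2)} For every $x\in X$, the restrictions $v_y|_{Z_x}$, $y\neq x$, are linearly independent.
\end{lemma}

\begin{proof}
Take a nontrivial linear combination, and let $S$ be the set of vertices with nonzero coefficient. For (1), apply \eqref{isolate} to an extreme point of $S$. Exactly one term is nonzero at $j$, so the combination does not vanish. For (2), the set $S\cup\{x\}$ has two extreme points, so we may apply \eqref{isolate} to this set and an extreme point $z\neq x$. Then $j\in Z_x$, and again exactly one term is nonzero at $j$.
\end{proof}

\subsection{Removing one vertex at a time} \hfill

\medskip
We write $u\otimes v$ for the matrix with entries $u(i)v(j)$. The rank of a matrix is the dimension of the span of its columns. As for finite matrices, a sum of $n$ terms $u\otimes v$ has rank at most $n$, with equality if and only if both the left factors and the right factors are linearly independent.

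\begin{proposition}\label{prop-elim}
The numbers $A^t(a,b)$, $a,b\in B$, $t\in\N$, determine the unordered family of matrices $u_x\otimes v_x$, $x\in X$.
\end{proposition}

\begin{proof}
For $S\subset X$, let $M_S=\sum_{x\in S}u_x\otimes v_x$. Its rank is $|S|$ by Lemma \ref{lem-indep}(1). The matrix $M_X$ is known, because
$$
M_X\big((a,s),(b,t)\big)=\sum_{x\in X}A^s(a,x)A^t(x,b)=A^{s+t}(a,b).
$$
It suffices to find one summand of a given $M_S\neq0$ without knowing $S$. We can then subtract it and repeat until the zero matrix is reached.

For $i\in I$, let $M_S^i$ consist of those columns of $M_S$ that have a zero in row $i$. We claim that
\begin{equation}\label{test}
|S_i|=1\quad\Longleftrightarrow\quad \rank M_S^i=\rank M_S-1.
\end{equation}
Indeed, all terms are nonnegative, so $M_S(i,j)=0$ if and only if $v_x(j)=0$ for every $x\in S_i$. The summands with $x\in S_i$ therefore vanish on the retained columns, and
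\begin{equation}\label{bound}
\rank M_S^i\leq |S|-|S_i|.
\end{equation}
If $|S_i|\geq2$, the rank thus drops by at least two. If $S_i=\emptyset$, all columns are retained and the rank does not drop. If $S_i=\{x\}$, then $M_S^i=\sum_{y\in S\setminus\{x\}}u_y\otimes (v_y|_{Z_x})$, which has rank $|S|-1$ by Lemma \ref{lem-indep}. This proves \eqref{test}.

An index $i$ with $|S_i|=1$ exists by \eqref{isolate}, and \eqref{test} recognizes it from $M_S$ alone. If $S_i=\{x\}$, then only $x$ contributes to row $i$ and to column $i$ of $M_S$. Hence
\begin{equation}\label{pivot}
u_x(k)\,v_x(j)=\frac{M_S(k,i)\,M_S(i,j)}{M_S(i,i)},\qquad k,j\in I,
\end{equation}
and we have found a summand.
\end{proof}

We use these $|X|$ matrices as names for the vertices. Once the functions $u_x$ themselves are known, everything else follows. The vertex $b\in B$ is the only $x$ with $u_x(b,0)\neq0$. By Lemma \ref{lem-indep}(1), the identity
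\begin{equation}\label{shift}
u_y(b,t+1)=\sum_{x\in X}A(x,y)\,u_x(b,t),\qquad (b,t)\in I,
\end{equation}
determines its coefficients $A(x,y)$, and the positive off-diagonal ones give $E$.

\section{Discrete-time random walks}\label{sec-walk}

\begin{proof}[Proof of Theorem \ref{thm-walk}]
Conditioning on the first passage through $b$ gives the renewal equation
$$
P^t(a,b)=\sum_{s=1}^t r(s,a,b)\,P^{t-s}(b,b),\qquad t\geq1.
$$
By induction on $t$, the data determine $P^t(a,b)$ for all $a,b\in B$.

Apply Proposition \ref{prop-elim} with $A=P$, and choose a nonzero column $w_x$ of each matrix $u_x\otimes v_x$. Then $u_x=\alpha_xw_x$ for some unknown $\alpha_x>0$. The rows of $P^t$ sum to one, so
$$
\sum_{x\in X}\alpha_xw_x=1\quad\text{on } I.
$$
The $w_x$ are linearly independent, so this determines the $\alpha_x$. Thus the $u_x$ are known, and \eqref{shift} gives $P$ and $E$.

If \eqref{reversible} holds, then $m(y)/m(x)=P(x,y)/P(y,x)$ along every edge. Since the graph is connected, this determines $m$, and with it $c_{xy}=m(x)P(x,y)$, up to one positive factor.
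\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-single}]
We sample the trajectory as in \cite{BILL2,Bu}. Fix $a,b\in B$ and $t\geq1$. The chain is finite and irreducible, so the times $\tau_1<\tau_2<\cdots$ of its visits to $a$ are almost surely finite. Since $\tau_{nt}+t\leq\tau_{(n+1)t}$, the strong Markov property shows that the events $\{H_{\tau_{nt}+t}=b\}$, $n\geq1$, are independent and have probability $P^t(a,b)$. They can be read from the record, and their frequency tends almost surely to $P^t(a,b)$ by the strong law of large numbers. There are countably many triples $(a,b,t)$, so almost surely we obtain all these numbers. The preceding proof recovers $(X,E)$ and $P$ from them.
\end{proof}

The proof has two further consequences.

\begin{remark}[Finitely many times suffice]
If an integer $T$ larger than the diameter is known, one may replace $I$ by $B\times\{0,\dots,T\}$ and use \eqref{shift} for $t<T$, because the indices furnished by \eqref{isolate} all have time coordinate less than $T$. Only the numbers $r(t,a,b)$ with $t\leq2T$ are then needed. The elimination has $|X|\leq|I|$ steps with at most $|I|$ rank tests each, so the whole reconstruction takes a number of exact arithmetic operations and zero tests that is polynomial in $|B|T$. We make no claim about stability under noise.
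\end{remark}

\begin{remark}[Comparison with arbitrary graphs]
Let a random walk on any connected graph $(X',E')$, with $B\subset X'$, have the same data as the walk in Theorem \ref{thm-walk}. Marking its objects by primes, we have $M_X=M'_{X'}$, so $|X'|\geq\rank M_X=|X|$. If $|X'|=|X|$, then the two walks agree up to renaming, although the Two-Points Condition was not assumed for $X'$.

To see this, note that \eqref{bound} and \eqref{pivot} hold for every adapted matrix. Suppose that $M_S=M'_{S'}\neq 0$ with $|S|=|S'|$, and choose $i$ with $|S_i|=1$. Then $|S'_i|\leq1$ by \eqref{test} for $S$ and \eqref{bound} for $S'$, while $S'_i\neq\emptyset$ because $M_S(i,i)>0$. So \eqref{pivot} is a summand of both sums, and by induction all summands agree. The rest of the proof of Theorem \ref{thm-walk} uses only the independence of the $w_x$, and so applies to both walks.
\end{remark}

\section{Applications to spectral data and heat equations}\label{sec-spectral}

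\begin{proof}[Proof of Theorem \ref{thm-spectral}]
Let $\kappa=\max_k\lambda_k$ and $A=\kappa-\mu^{1/2}L\mu^{-1/2}$, where $\mu$ acts as a diagonal matrix. Setting $g_{xy}=0$ when $x\not\sim y$, we have
\begin{equation}\label{entries}
A(x,y)=\frac{g_{xy}}{\sqrt{\mu_x\mu_y}}\quad(x\neq y),\qquad
A(x,x)=\kappa-q(x)-\frac1{\mu_x}\sum_{y\sim x}g_{xy}.
\end{equation}
This symmetric matrix has orthonormal eigenvectors $\mu^{1/2}\phi_k$ and eigenvalues $\kappa-\lambda_k\geq0$. Its diagonal is therefore nonnegative, so $A$ is adapted, and
$$
A^t(a,b)=\sqrt{\mu_a\mu_b}\,\sum_k(\kappa-\lambda_k)^t\phi_k(a)\phi_k(b).
$$
The case $t=0$, $a=b$ gives $\mu|_B$, and then all $A^t(a,b)$ with $a,b\in B$ are known. Since $v_x=u_x\geq0$, Proposition \ref{prop-elim} gives $u_x$ as the square root of the diagonal of $u_x\otimes u_x$. Now \eqref{shift} gives $A$ and $E$.

If $\mu$ is the degree or a constant, it is known from $E$ or from $\mu|_B$. If $q=0$, then $A\sqrt\mu=\kappa\sqrt\mu$, so $\sum_x\sqrt{\mu_x}\,u_x(b,t)=\kappa^t\sqrt{\mu_b}$ on $I$, which determines $\mu$ by Lemma \ref{lem-indep}(1). In each case \eqref{entries} then gives $g$ and $q$.
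\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equiv}]
The solutions of \eqref{evolution} are
$$
\int_0^te^{-(t-s)L}f(s)\,ds,\qquad -\mathrm{i}\int_0^te^{\mathrm{i}(t-s)L}f(s)\,ds,\qquad \sum_{s=0}^{t-1}(1-L)^{t-1-s}f(s).
$$
So the three maps carry the same information as the $B\times B$ blocks of $e^{-tL}$, $e^{\mathrm{i}tL}$ and $(1-L)^t$, respectively. By Taylor expansion or the binomial formula, each is equivalent to the collection of numbers
$$
L^n(a,b)=\mu_b\sum_{\lambda}\lambda^nQ_\lambda(a,b),\qquad a,b\in B,\ n\in\N.
$$
Here $Q_\lambda=\Phi_\lambda\Phi_\lambda^T$, the columns of $\Phi_\lambda$ are the $\phi_k|_B$ with $\lambda_k=\lambda$, and $Q_\lambda=0$ if $\lambda$ is not an eigenvalue. The spectral data clearly determine these numbers.

Conversely, the sequences $(\lambda^n)_{n\in\N}$, $\lambda\in\R$, are linearly independent, so these numbers determine every $Q_\lambda$. We conclude as in \cite{BILL2}. By hypothesis $\Phi_\lambda$ is injective, so $\rank Q_\lambda$ is the multiplicity of $\lambda$. Choose any factorization $Q_\lambda=\Psi\Psi^T$ in which $\Psi$ has that many columns. Then $\Psi$ and $\Phi_\lambda$ have the same range, so $\Psi=\Phi_\lambda O$ for a square matrix $O$, and injectivity gives $OO^T=1$. The columns of $\Psi$ are thus the restrictions to $B$ of an orthonormal basis of the eigenspace.
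\end{proof}

\end{document}
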